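\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\e{\varepsilon}
\def\g{\gamma}
\def\cl{\operatorname{cl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\title{Embedding nearly-spanning and spanning trees\\ along a chain of expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an expansion condition under which a sparse graph contains all bounded degree trees that miss very few of its vertices, or none. It implies that for $c=O(d/\e)$ the random graph $G(n,c/n)$ almost surely contains every tree with $(1-\e)n$ vertices and maximum degree at most $d$, a bound whose dependence on $d$ is optimal. In an $(n,D,\lambda)$-graph the same trees appear when $D/\lambda\ge Cd$, however small $\e$ is, provided that $D\ge C(d/\e)\log^3(d/\e)$. If $D\ge Cd^3(\log n\log\log n)^2$, then this constant spectral ratio forces all {\em spanning} trees of maximum degree at most $d$. This proves a conjecture of Alon, Krivelevich and Sudakov for all such degrees. With no assumption on the degree, we lower the ratio needed for spanning trees from $O(\log^3n)$ to $O(\log n)$.
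\end{abstract}

\section{Introduction}
This paper studies how much of a sparse expanding graph can be filled by an arbitrary tree of bounded degree. Call a graph {\em $(N,d)$-universal} if it contains every tree with at most $N$ vertices and maximum degree at most $d$. We prove a general criterion for universality and apply it to random graphs and to graphs with a spectral gap.

A property of the binomial random graph $G(n,p)$ holds {\em almost surely} (a.s.) if its probability tends to $1$ as $n\to\infty$. Ajtai, Koml\'os and Szemer\'edi \cite{AjKS} showed that $G(n,c/n)$ a.s.\ has a path on $(1-\e)n$ vertices when $c$ is a large constant, and by the work of Frieze \cite{F} the required $c$ has order $\log(1/\e)$. Alon, Krivelevich and Sudakov \cite{AKS} proved that $c=O(d^3\e^{-1}\log d\,\log^2(2/\e))$ makes $G(n,c/n)$ a.s.\ $((1-\e)n,d)$-universal. The best bound we know of is due to Balogh, Csaba, Pei and Samotij \cite{BCPS}, and is
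$$c=O\big(d\log d+(d/\e)\log(1/\e)\big).$$
For spanning trees, which require $p$ of order $\log n/n$, see \cite{M2,CLZ}. Our first result removes both logarithms from the bound of \cite{BCPS}.

\begin{theorem}\label{random}
There is an absolute constant $C$ such that for all $d\ge2$, $0<\e<1/2$ and $c\ge Cd/\e$, the graph $G(n,c/n)$ is almost surely $((1-\e)n,d)$-universal.
\end{theorem}

The linear dependence on $d$ is optimal. A tree can have $\Omega(n/d)$ vertices of degree $d$, whereas for $c\le d/2$ the proportion of vertices of degree at least $d$ in $G(n,c/n)$ is exponentially small in $d$.

An {\em $(n,D,\lambda)$-graph} is a $D$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest, lie in $[-\lambda,\lambda]$. Building on the theorem of Friedman and Pippenger \cite{FP}, it was shown in \cite{AKS} that such a graph is $((1-\e)n,d)$-universal if $D/\lambda\ge160d^{5/2}\e^{-1}\log(2/\e)$. In \cite{BCPS} this was lowered to $O(\sqrt d/\e)$ by means of a theorem of Haxell \cite{H}. We show that the ratio $D/\lambda$ need not grow at all as $\e\to0$, as long as the degree does.

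\begin{theorem}\label{pseudo}
There is an absolute constant $C$ such that for all $d\ge2$, $0<\e<1/2$ and $n\ge n_0(d,\e)$, every $(n,D,\lambda)$-graph with
$$\frac D\lambda\ge C\min\Big\{d,\sqrt{d/\e}\Big\}\qquad\mbox{and}\qquad D\ge C\,\frac d\e\log^3\frac d\e$$
is $((1-\e)n,d)$-universal.
\end{theorem}

The standard inequality $\lambda^2\ge D(n-D)/(n-1)$ gives
\begin{equation}\label{trace}
D\ge\tfrac12\min\{n,(D/\lambda)^2\}.
\end{equation}
Hence a ratio of order $\sqrt{(d/\e)\log^3(d/\e)}$ is sufficient by itself, which halves the exponent of $1/\e$.

Alon, Krivelevich and Sudakov conjectured that a ratio depending only on $d$ forces all {\em spanning} trees of maximum degree at most $d$. This is known for the path, by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS}, and for trees with linearly many leaves, by Pavez-Sign\'e \cite{P}. For general trees, Han and Yang \cite{HY} needed a ratio $e^{O(\sqrt{\log n})}$. Hyde, Morrison, M\"uyesser and Pavez-Sign\'e \cite{HMMP} reduced it to $O(\log^3n)$, which appears to be the best known bound (see \cite{W}). We prove the conjecture for all degrees above $\log^{2+o(1)}n$, and improve the bound of \cite{HMMP} for the remaining ones.

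\begin{theorem}\label{spanning}
There is an absolute constant $C$ such that for all $d\ge2$ and $n\ge n_0(d)$, an $(n,D,\lambda)$-graph is $(n,d)$-universal whenever one of the following holds:
\begin{enumerate}
\item[(a)] $D/\lambda\ge Cd$ and $D\ge Cd^3(\log n\log\log n)^2$;
\item[(b)] $D/\lambda\ge Cd^{3/2}\log n$.
\end{enumerate}
\end{theorem}

All three theorems follow from one deterministic statement. Let $N(S)$ be the set of vertices having a neighbor in $S$. Two sets $S,S'$, which may overlap, are {\em joined} if $N(S)\cap S'\neq\emptyset$. We fix $\g=10^{-3}$.

\begin{defin}
Let $K\ge2$ be an integer, let $W\subseteq A\subseteq V(G)$ and put $m=\g|W|/K$. The set $W$ is a {\em $K$-reservoir for $A$} if $m\ge1$ and
\begin{enumerate}
\item[(R1)] $|N(S)\cap W|\ge2K|S|$ for every $S\subseteq A$ with $|S|\le2m$;
\item[(R2)] any $S,S'\subseteq A$ with $|S||S'|\ge\g^2|W|^2/K$ are joined.
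\end{enumerate}
A {\em $(K_0,\dots,K_r)$-chain} is a partition $W_0,\dots,W_r$ of $V(G)$ such that $1/3\le|W_j|/|W_{j-1}|\le2/3$ for $j\ge1$, and each $W_j$ is a $K_j$-reservoir for $A_j=\bigcup_{i\ge j-1}W_i$.
\end{defin}

Thus $A_0=V(G)$. Given $d$ and a chain, define the {\em loss} $h_j$ for $1\le j\le r$ as follows. If $K_j\ge25d^2$, then $h_j=0$. Otherwise $h_j$ is the largest size of a set $X\subseteq W_{j-1}$ for which some $S\subseteq A_j\setminus X$ with $|S|\ge|W_j|/(10d)$ is not joined to $X$. By (R2),
\begin{equation}\label{loss}
h_j\le d|W_j|/K_j .
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $C_1$ with the following property. Let $d\ge2$ and $n\ge n_0(d)$. Let $G$ be a graph on $n$ vertices with a $(K_0,\dots,K_r)$-chain, where $r\le\sqrt{\log n}$ and all $K_j\ge d$.
\begin{enumerate}
\item $G$ is $\big(n-|W_r|-\sum_{j=1}^rh_j,\,d\big)$-universal.
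\item If all $K_j\ge25d^2$ and $|W_r|\le\frac{n}{C_1d}\big(\frac{\log K_0}{\log n}\big)^2$, then $G$ is $(n,d)$-universal.
\end{enumerate}
\end{theorem}

Sections 2 and 3 construct chains in pseudo-random and random graphs and deduce Theorems \ref{random}--\ref{spanning}. Section 4 outlines the embedding and develops its tools, Section 5 proves Theorem \ref{main}, and Section 6 records what remains open. Logarithms are natural unless a base is shown, and constants are not optimized.

\section{Chains in pseudo-random graphs}
We obtain a chain from a random partition. Ferber, Han, Mao and Vershynin \cite{FHMV} used the expansion of random induced subgraphs in a similar spirit, to find Hamilton cycles when $D/\lambda$ is constant and $D$ is at least polylogarithmic. To allow constant $D$ we combine the Local Lemma with fingerprints of the kind used in \cite{KW,GKRS}. Write $\rho=D/\lambda$ and $M=D/\log^2D$.

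\begin{lemma}\label{prg}
There is an absolute constant $C_0$ such that the following holds. Let $G=(V,E)$ be an $(n,D,\lambda)$-graph with $D\ge3$, and let the integers $K_0,\dots,K_r\ge2$ satisfy $C_0K_j\le\min\{\rho^2,2^{-j}M\}$. Then $G$ has a $(K_0,\dots,K_r)$-chain with $|W_j|\le2^{1-j}n$ for all $j$.
\end{lemma}

\begin{proof}
We take $C_0$ large, so that $D$ is large too. Every $Y\subseteq V$ satisfies (see \cite[Section 9.2]{AS})
\begin{equation}\label{mix}
\sum_{v\in V}\Big(|N(v)\cap Y|-\frac{D|Y|}n\Big)^2\le\lambda^2|Y|.
\end{equation}
For a binomial variable $\xi$ of mean $\mu$ we use the Chernoff bounds $\Pr[\xi\le\mu/2]\le e^{-\mu/8}$ and $\Pr[|\xi-\mu|>\mu/10]\le2e^{-\mu/300}$, as well as $\Pr[\xi\ge x]\le2^{-x}$ for $x\ge6\mu$.

Assign the vertices independently to $W_0,\dots,W_r$, choosing $W_j$ with probability $p_j$ proportional to $2^{-j}$. Then $2^{-j-1}\le p_j\le2^{-j}$, and a vertex lies in $A_j$ with probability at most $4p_j$. Moreover $r+1\le D$ and
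\begin{equation}\label{pD}
p_jD\ge\tfrac12C_0K_j\log^2D.
\end{equation}

{\em Local events.} For $Q\subseteq V$ let $\cl(Q)$ be the set of vertices with more than $D/2$ neighbors in $N(Q)$. If $|Q|\le n/(4D)$, then (\ref{mix}) with $Y=N(Q)$ gives $|\cl(Q)|\le16D|Q|/\rho^2$. Call a nonempty set {\em linked} if it is connected in the graph that joins vertices at distance at most $6$ in $G$. For linked $Q$, let $E_Q$ be the event that for some $j$ one of the following holds:
\begin{enumerate}
\item[(i)] $|Q|\le n/(4D)$ and $|\cl(Q)\cap A_j|>p_jD|Q|/(8K_j)$;
\item[(ii)] $|N(Q)|\ge D|Q|/2$ and $|N(Q)\cap W_j|<p_jD|Q|/4$.
\end{enumerate}
The threshold in (i) is at least six times the mean, since $\rho^2\ge C_0K_j$. By (\ref{pD}) and the Chernoff bounds, $\Pr[E_Q]\le D^{-30|Q|}$.

Put $x_Q=D^{-20|Q|}$. A vertex $v$ lies in at most $(2eD^6)^k\le D^{7k}$ linked sets of size $k$, so $\sum_{Q\ni v}x_Q\le2D^{-13}$. The event $E_Q$ is determined by the vertices within distance $2$ of $Q$. It is therefore mutually independent of all $E_{Q'}$ for which $Q'$ avoids the at most $2D^4|Q|$ vertices within distance $4$ of $Q$. The product of $1-x_{Q'}$ over the other sets $Q'$ is at least $e^{-|Q|}$. By the general Local Lemma \cite[Lemma 5.1.1]{AS}, no $E_Q$ occurs with probability at least
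$$\prod_Q(1-x_Q)\ge\exp(-4nD^{-13})\ge e^{-n/D}.$$

{\em Global events.} Let $u=3(n/D)\log D$ and $\tau=(n/D)\log^2D$. There are at most $(en/u)^u\le e^{3\tau}$ sets $Q$ with $|Q|\le u$. For each of them put $Y_Q=V\setminus N(Q)$. Let $Z_Q=V$ if $|Y_Q|<n/D$. Otherwise let $Z_Q$ consist of the vertices with fewer than $D|Y_Q|/(2n)$ neighbors in $Y_Q$. By (\ref{mix}), for every $j$,
\begin{equation}\label{YZ}
|Y_Q||Z_Q|\le\max\{n^2/D,\,4n^2/\rho^2\}\le4n^2/(C_0K_j).
\end{equation}
We require, for every $j$, that $0.9p_jn\le|W_j|\le1.1p_jn$, and that $|U\cap A_j|\le24p_j|U|+10\tau$ whenever $U$ is one of the sets $Y_Q,Z_Q$. By (\ref{pD}) we have $\tau\le2p_jn/(C_0K_j)$, so these requirements fail with probability at most $4De^{-3\tau}<e^{-n/D}$. Hence some partition meets them and avoids all events $E_Q$. Its parts have the required sizes.

{\em Proof of (R1).} Let $S\subseteq A_j$ with $1\le|S|\le2\g|W_j|/K_j$. We may assume that $S$ cannot be split into two nonempty sets with disjoint neighborhoods. Starting from $Q=\emptyset$, add to $Q$ a vertex of $S\setminus\cl(Q)$ as long as one exists. At the end $S\subseteq\cl(Q)$ and $|N(Q)|\ge D|Q|/2$. Every vertex of $S$ is within distance $2$ of $Q$, so $Q$ is linked. As (ii) fails,
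$$|N(S)\cap W_j|\ge p_jD|Q|/4.$$
If $|Q|\le n/(4D)$, this is at least $2K_j|S|$ because (i) fails. Otherwise it is at least $p_jn/16\ge4\g|W_j|\ge2K_j|S|$.

{\em Proof of (R2).} Suppose that $S,S'\subseteq A_j$ are not joined. Starting from $Q=\emptyset$, add to $Q$ a vertex of $S\setminus Z_Q$ as long as one exists. Each step multiplies $|Y_Q|$ by at most $1-D/(2n)$, and no step is possible once $|Y_Q|<n/D$. So we stop with $|Q|\le u$, $S\subseteq Z_Q$ and $S'\subseteq Y_Q$. By (\ref{YZ}) and the bound on $\tau$,
$$|S||S'|\le(24p_j|Z_Q|+10\tau)(24p_j|Y_Q|+10\tau)\le\frac{4000p_j^2n^2}{C_0K_j}<\frac{\g^2|W_j|^2}{K_j},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
For large $C$ the assumptions give $\rho^2\ge C^2d$ and $M\ge\sqrt C(d/\e)\log(d/\e)$. Set $r=\lceil\log_2(6/\e)\rceil$ and $K_j=\lfloor C_0^{-1}\min\{\rho^2,2^{-j}M\}\rfloor$. Then all $K_j\ge d$, and Lemma \ref{prg} gives a chain with $|W_r|\le\e n/3$. By (\ref{loss}),
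$$h_j\le\frac{4C_0d\,2^{-j}n}{\min\{\rho^2,2^{-j}M\}},$$
and only indices with $K_j<25d^2$ have positive loss.

If the minimum equals $\rho^2$ at such an index, then $\rho<Cd$, and so $\rho^2\ge C^2d/\e$. These indices contribute at most $4C_0dn/\rho^2\le\e n/3$ in total. The other such indices satisfy $d\le2^{-j}M/C_0<25d^2$. There are at most $1+\log_2(25d)$ of them, and each contributes at most $4C_0dn/M$, for a total of at most $\e n/3$. Part 1 of Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spanning}]
Let $K_j=25d^2$ for $j\ge1$. Let $K_0=25d^2$ in case (a), and $K_0=\lceil\log n\rceil$ in case (b). In case (b), inequality (\ref{trace}) gives $D\ge Cd^3\log^2n$. Thus in both cases, for large $n$,
$$M\ge\frac C5\,d^3\Big(\frac{\log n}{\log K_0}\Big)^2.$$
Let $r$ be least with $2^r\ge2C_1d(\log n/\log K_0)^2$. Then $r=O(\log\log n)$ and $2^{-r}M\ge Cd^2/(20C_1)$. For large $C$, Lemma \ref{prg} applies, and its chain satisfies the conditions of Part 2 of Theorem \ref{main}.
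\end{proof}

\section{Chains in random graphs}
Here we fix the parts in advance and then delete a few vertices that expand poorly. Let $p=c/n$, $r=\lceil\log_2(4/\e)\rceil$ and $n_r=\lfloor n/(2^{r+1}-1)\rfloor$, so that $\e n/20\le n_r\le\e n/7$. For $0\le j\le r$ write $i=r-j$ and set
$$n_j=2^in_r,\qquad K_j=2^{\lfloor i/2\rfloor}d,\qquad b_j=\frac{\g n_r}{2^id},\qquad g_j=\frac{n_r}{(i+1)^2}.$$
Fix disjoint sets $V_j$ of sizes $n_j$. They cover all but $O(1)$ vertices. The set $U_j=\bigcup_{k\ge j-1}V_k$ has at most $4n_j$ elements, and $pn_j\ge C'2^id$, where $C'=C/20$.

\begin{propos}\label{facts}
If $C$ is large enough, then almost surely the following hold for every $j$.
\begin{enumerate}
\item[(i)] Any $S,S'\subseteq U_j$ with $|S||S'|\ge\g^2n_j^2/(2K_j)$ are joined.
\item[(ii)] Every $S\subseteq U_j$ with $b_j\le|S|\le3\g n_j/K_j$ satisfies $|N(S)\cap V_j|\ge4K_j|S|$.
\item[(iii)] If $K_j<25d^2$, then any disjoint $S,S'\subseteq U_j$ with $|S|\ge n_j/(20d)$ and $|S'|\ge g_j$ are joined.
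\end{enumerate}
\end{propos}

\begin{proof}
(i) There are at most $4^{4n_j}$ pairs of sets, and each pair determines at least $|S||S'|/3$ potential edges. The probability of failure is at most $4^{4n_j}\exp(-\g^2C'n_j/6)=o(1)$.

(ii) If a set $S$ of size $s$ fails, then for some $Y\subseteq V_j$ of size $4K_js$ there is no edge between $S$ and $V_j\setminus(S\cup Y)$. The latter set has at least $n_j/2$ elements. For given $s$ this has probability at most
$$\left[\frac{4en_j}s\Big(\frac{en_j}{4K_js}\Big)^{4K_j}e^{-pn_j/2}\right]^s.$$
As $n_j/s\le4^id/\g$ and $K_j\ge d$, the logarithm of the product of the first two factors is $O((i+1)K_j)=O(2^id)$, with absolute implied constants. The bound is therefore at most $e^{-s}$, and its sum over $s\ge b_j$ is $o(1)$.

(iii) With $s=\lceil n_j/(20d)\rceil$ and $g=\lceil g_j\rceil$, the probability of failure is at most
$$\binom{4n_j}s\binom{4n_j}ge^{-psg}\le\big[80ed\,e^{-pg/2}\big]^s\big[4e2^i(i+1)^2e^{-ps/2}\big]^g.$$
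Here $ps\ge C'2^i/20$ and $pg\ge C'd/(i+1)^2$. Also $i=O(\log d)$, because $K_j<25d^2$. Since $d/\log^3d$ is bounded away from zero, both brackets are at most $1/2$ when $C$ is a large absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Assume the conclusions of Proposition \ref{facts}. Start with empty sets $B_0,\dots,B_r$, and let $B$ always denote their union. As long as there are $j$ and $S\subseteq U_j\setminus B$ with
$$|S|\le2\g n_j/K_j\qquad\mbox{and}\qquad|N(S)\cap(V_j\setminus B)|<2K_j|S|,$$
add $S$ to $B_j$.

We claim that $|B_j|<b_j$ for all $j$ throughout. At the first violation we would have $b_j\le|B_j|\le3\g n_j/K_j$. The set $V_j$ meets $B_k$ only if $k\le j+1$, so $|B\cap V_j|\le|B_j|+3b_j\le4|B_j|$. Hence
$$|N(B_j)\cap V_j|<2K_j|B_j|+4|B_j|\le4K_j|B_j|,$$
contradicting (ii). The process therefore ends with $|B|\le\sum_jb_j\le\g n_r$.

The sets $W_j=V_j\setminus B$ form a $(K_0,\dots,K_r)$-chain in the graph induced on their union. Indeed, (R1) holds because the process has stopped, and (R2) follows from (i). By (iii), $\sum_jh_j\le\sum_jg_j\le2n_r$. Part 1 of Theorem \ref{main} now gives every tree of maximum degree at most $d$ with at most $n-4n_r$ vertices, and $4n_r\le\e n$.
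\end{proof}

\section{Outline of the embedding and tools}
The method of Friedman and Pippenger fills a reservoir up to a small constant proportion of unused vertices. We use the reservoirs one after another. In phase $j$ we embed a part of the tree in $W_j$ and in the vertices left over in $W_{j-1}$, giving priority to the latter. This leaves at most $h_j$ of them unused. When $K_j\ge25d^2$, the last few are reached along paths through $W_j$, and none is lost. For a spanning tree, a preliminary phase prepares leaves or bare paths that will take in the final leftover.

Pushing a leftover into ever smaller sets is the idea of iterative absorption; see \cite{BGKLMO}. Covering a set by paths whose length grows as the set shrinks is due to Montgomery \cite{M2}, and the division into leaves and bare paths is due to Krivelevich \cite{K}.

\subsection{Extending and connecting}
This subsection presents, with proofs, a form of the known extendability method \cite{FP,H,FFP}. It includes the rollback idea of Johannsen, for which see \cite{M2,DKN}.

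Let $W$ be a $K$-reservoir for $A$, and put $w=|W|$ and $m=\g w/K$. A {\em state} of $W$ consists of a set $O\subseteq W$ of {\em occupied} vertices, each with an {\em owner}, which is one of its neighbors in $A$. The other vertices of $W$ are {\em free}. The {\em load} $\ell(v)$ is the number of vertices owned by $v$. The state is {\em good} if
$$\sigma(S):=|N(S)\cap(W\setminus O)|-\sum_{v\in S}(2K-\ell(v))\ge0\qquad\mbox{for all $S\subseteq A$ with $|S|\le2m$.}$$
The empty state is good by (R1). Releasing an occupied vertex keeps a state good, because the sum grows only when $S$ contains its owner, and then the first term grows as well.

\begin{lemma}\label{extend}
In a good state with $|O|\le0.99w$, let $v\in A$ have load less than $2K$. Then some free neighbor of $v$ can be occupied, with owner $v$, so that the state stays good.
\end{lemma}

\begin{proof}
Call $S\subseteq A$ {\em tight} if $|S|\le2m$ and $\sigma(S)=0$. If $m\le|S|\le2m$, then $|W\setminus N(S)|<\g w$ by (R2), so $\sigma(S)>(0.01-5\g)w>0$. Thus tight sets have fewer than $m$ elements. Since $\sigma$ is submodular, the union of two tight sets is tight.

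Hence the union $Z$ of all tight sets avoiding $v$ is tight. From $\sigma(Z\cup\{v\})\ge0$ we get a free neighbor $u$ of $v$ outside $N(Z)$. Occupy $u$ with owner $v$. If $v\in S$, then $\sigma(S)$ is unchanged. Otherwise $\sigma(S)$ drops, by one, only when $u\in N(S)$, and such a set $S$ was not tight.
\end{proof}

A path with ends in $A$ is {\em admissible} if its inner vertices are free vertices of $W$ and can all be occupied, each with an owner next to it on the path, so that the resulting state is good. Since releasing preserves goodness, {\em an admissible path is also admissible in any state obtained by releasing vertices}.

\begin{lemma}\label{connect}
Consider a good state with $|O|\le0.9w$ and all loads at most $K$. Let $S,S'\subseteq A$ be disjoint sets containing no free vertex of $W$. If $1\le t\le w/20$ and $|S||S'|K^t\ge\g^2w^2$, then there is an admissible path of length exactly $t$ from $S$ to $S'$.
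\end{lemma}

\begin{proof}
For $i=t,t-1,\dots,2$ do the following. We have $|S||S'|K^i\ge\g^2w^2$, and by symmetry we may assume that $|S|\le|S'|$. Put $s=\lceil\g^2w^2/(K^{i-1}|S'|)\rceil$. Then $s\le K|S|$. Also $s\le1+\g wK^{1-i/2}$, because $|S'|\ge\g wK^{-i/2}$. By Lemma \ref{extend}, occupy $s$ new vertices with owners in $S$, at most $K$ for each owner, and replace $S$ by this new set. At most $t+4\g w$ vertices are occupied in all these steps, so that lemma remains applicable.

The final two sets are joined, by (R2). Following owners back from the two ends of a joining edge gives a path of length $t$ between the original sets. Releasing all new vertices off this path shows that it is admissible.
\end{proof}

\subsection{Ordering the tree}
\begin{lemma}\label{order}
Let $F$ be a rooted forest with $b$ components and at most $n$ vertices, each having at most $d$ children. Its vertices can be ordered, parents before children, so that every interval of the order induces a forest with at most $b+d(1+\log_2n)$ components.
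\end{lemma}

\begin{proof}
Use depth-first preorder, visiting the children of each vertex in increasing order of subtree size. Consider an interval beginning at $z$. A root of the forest it induces is either a root of $F$ or a child of a proper ancestor $u$ of $z$. Suppose that such a $u$ is not the parent of $z$. Then the child of $u$ leading to $z$ precedes $z$, so it is not the last child, and its subtree is at most half as large as that of $u$. This can happen for at most $\log_2n$ ancestors $u$.
\end{proof}

\subsection{Covering a small set}
From now on $G$ is as in Theorem \ref{main}, $d$ is fixed and $n$ is large. Note that $|W_0|\ge n/3$ and $|W_j|\ge n/3^{r+1}=n^{1-o(1)}$. Put $a=\exp((\log n)^{2/3})$.

We embed a rooted tree $T$ of maximum degree at most $d$, parents before children, and keep a good state in each reservoir that is still needed. To {\em place} a tree vertex in $W_j$ means to apply Lemma \ref{extend} to the image of its parent, which must lie in $A_j$, and to use the resulting vertex. The root is placed with an arbitrary owner. Every other ownership corresponds to an edge of $T$, so all loads are at most $d+1<2K_j$. The only exception is the absorber construction in Section 5, where we check the loads separately.

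\begin{lemma}\label{cover}
Let $j\ge1$, $K_j\ge25d^2$, $w=|W_j|$ and $q=\lceil w/20\rceil$. Let $F$ be a set of unembedded vertices of $T$ that induces at most $a$ components, and in which $q$ vertices are marked. Let $X$ be a set of at most $\g q$ unused vertices of $G$. In each of the following cases the embedding extends to $F$ so that every vertex of $X$ is the image of a marked vertex.
\begin{enumerate}
\item[(a)] $X\subseteq W_{j-1}$, the parents of the roots of $T[F]$ are embedded in $A_j$, and $W_j$ has at most $0.9w-|F|$ occupied vertices. Here $F$ is mapped into $X\cup W_j$, and the state of $W_j$ stays good.
\item[(b)] $X=W_r$ with $r>j$, nothing is embedded yet, and $F$ is a subtree containing the root, with $|F|\le n/10$. Here $F$ is mapped into $X\cup W_0\cup\dots\cup W_j$, the states of $W_0,\dots,W_j$ stay good, and each of $W_1,\dots,W_j$ receives at most $2q$ vertices.
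\end{enumerate}
\end{lemma}

\begin{proof}
Order $F$ by Lemma \ref{order}. Cut off consecutive intervals $I_t$, for $1\le t\le\log_2q$, with $I_t$ containing exactly $\lfloor q/2^t\rfloor$ marked vertices. Each induces at most $2a$ components. Call $y\in I_t$ a {\em starter} if there is a descending path with $t$ vertices from $y$ to a marked vertex of $I_t$. Such a path lies inside $I_t$. There are at most $q$ starters.

Give each $y\in F$ a {\em level} $f(y)$. In case (a), let $f(y)=j$. In case (b), let $f(y)=\max\{0,j-i\}$, where $i$ is the distance from $y$ to the nearest starter among $y$ and its descendants ($i=\infty$ if there is none). In both cases starters have level $j$, and the level of a child exceeds that of its parent by at most one.

Process $F$ in order, skipping vertices that are already embedded. Suppose that the current vertex $y$ is a starter in $I_t$, other than the root of $T$. Look for a path of length $t$, admissible in $W_j$, from the image of the parent of $y$ to an unused vertex of $X$. If there is one, map the descending path from $y$ to a marked vertex onto it, occupying its inner vertices as in the definition of admissibility. If there is none, we say that $y$ {\em fails}, and place it in $W_j$. Any other vertex $y$ is placed in $W_{f(y)}$.

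These steps are possible. In case (a) all parents lie in $A_j$, and at most $0.9w$ vertices of $W_j$ are ever occupied. In case (b) the parent of $y$ lies in some $W_i$ with $i\ge f(y)-1$, hence in $A_{f(y)}$. Each positive level has at most $q$ vertices, since they are ancestors of starters at a fixed distance. The paths end at distinct marked vertices, so they have at most $\sum_t(t-1)q/2^t\le q$ inner vertices in total. This gives the bound $2q$ in (b), and $W_0$ receives at most $n/10$ vertices.

Put $x_t=\g q/(8d)^t$. We show by induction, as long as $x_{t-1}\ge1$, that at most $x_t$ vertices of $X$ are unused after $I_t$ has been processed. Since $|X|\le x_0$, this proves the lemma.

Let $z=q/(2d)^{t-1}$. From $x_{t-1}\ge1$ we see that $I_t$ is defined and that $z\ge q^{\log4/\log(8d)}$, so $a=o(z)$. All but at most $2ad^{t-1}$ marked vertices of $I_t$ lie at distance $t-1$ below a starter of $I_t$. Hence $I_t$ has at least $z/2-2a-1$ starters. At most $x_{t-1}$ paths are used in $I_t$, and they embed at most $tx_{t-1}\le\g z$ vertices. So at least $z/4$ starters of $I_t$ fail, and the images of their parents form a set $S$ of size at least $z/(4d)$.

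Suppose that the set $X'$ of vertices of $X$ that are unused after $I_t$ has size greater than $x_t$. Then
$$|S||X'|K_j^t\ge\frac{\g q^2}2\Big(\frac{K_j}{16d^2}\Big)^t\ge\g^2w^2.$$
By Lemma \ref{connect} there is an admissible path of length $t$ from some $u\in S$ to $X'$. Earlier states are obtained from the present one by releasing vertices. So this path was also admissible when a starter of $I_t$ with parent at $u$ failed, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}
We first describe a single phase.

\begin{lemma}\label{phase}
Let $1\le j\le r$ and $w=|W_j|$. Suppose that a subtree containing the root of $T$ is embedded, that the remaining forest $R$ has at most $a/2$ components, and that the parents of its roots lie in $A_j$. Suppose also that $W_j$ is in a good state with at most $w/9$ occupied vertices. Let $X$ be the set of free vertices of $W_{j-1}$, and let $s$ be an integer with $w/4\le s\le2w/3$ and $|X|+s\le|R|\le n$.

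Then the first $|X|+s$ vertices of $R$, in the order of Lemma \ref{order}, can be embedded in $X\cup W_j$ so that at most $h_j$ vertices of $X$ stay unused. The state of $W_j$ stays good, with at most $0.8w$ occupied vertices.
\end{lemma}

\begin{proof}
Embed the first $|X|+\lceil w/10\rceil$ vertices one at a time. If the image of the parent has an unused neighbor in $X$, use it. Otherwise place the vertex in $W_j$.

At some moment $\lceil w/10\rceil$ vertices have been placed in $W_j$. The images of their parents form a subset of $A_j$ of size at least $w/(10d)$, which is disjoint from, and not joined to, the unused part $X'$ of $X$. By (R2), $|X'|\le10\g^2w$. If $K_j<25d^2$, then also $|X'|\le h_j$. It follows that, however we continue, at most $w/9+s+10\g^2w\le0.8w$ vertices of $W_j$ are occupied.

There remain $s-\lceil w/10\rceil\ge\lceil w/20\rceil$ vertices to embed, and they induce at most $a$ components. If $K_j<25d^2$, place them in $W_j$. Otherwise mark $\lceil w/20\rceil$ of them and apply Lemma \ref{cover}(a) to the unused part of $X$. This is allowed because $10\g^2w\le\g w/20$.
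\end{proof}

{\em Phase $j$} consists of an application of Lemma \ref{phase}, with $s=\lfloor|W_j|/2\rfloor$ unless stated otherwise, followed by placing all roots of the remaining forest in $W_j$. After it, the parents of the new roots lie in $W_j\subseteq A_{j+1}$, and the state of $W_{j-1}$ is no longer needed.

Let $\beta=d(1+\log_2n)$. Before phase 1 the remaining forest will have at most $\beta$ components. A phase turns $b$ components into at most $d(b+\beta)$. Their number thus never exceeds $(2d)^r\beta\le a/2$, as Lemma \ref{phase} requires.

\medskip\noindent{\bf Part 1.}
Place the root in $W_0$ and run phases $1,\dots,r$, stopping once $T$ is embedded. If at the start of a phase $0<|R|<|X|+s$, attach a path to a childless vertex of $R$ to obtain equality. That phase then completes the embedding. If $T$ were still incomplete after phase $r$, we would have used at least $n-|W_r|-\sum_jh_j\ge|T|$ vertices, which is impossible.

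\medskip\noindent{\bf Part 2.}
We may assume that $|T|=n$. Now all $h_j=0$. Put $t=2\lceil\log n/\log K_0\rceil$ and $L=41t^2$. Since $K_0<n$, we have $4\le t\le4\log n/\log K_0$, and therefore
\begin{equation}\label{small}
|W_r|\le\frac{656\,n}{C_1dL}.
\end{equation}
For large $C_1$ this forces $r>25$. Let $F$ consist of the first $\lfloor n/10\rfloor$ vertices of $T$ in the order of Lemma \ref{order}. It is a subtree containing the root, and $T-F$ has at most $\beta$ components. In particular, at most $\beta$ vertices of $F$ have a child outside $F$.

\medskip\noindent{\em Case 1: at least $n/(100L)$ vertices of $F$ have no child in $F$.}
Then at least $n/(200dL)$ vertices of $F$ have a child in $F$ that is a leaf of $T$. Let $j=r-25$ and $q=\lceil|W_j|/20\rceil$. By (\ref{small}), for large $C_1$,
$$|W_r|\le(2/3)^{25}|W_j|\le\g q\qquad\mbox{and}\qquad q\le3^{25}|W_r|\le\frac n{200dL}.$$
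Mark $q$ of these parents, and remove from $F$ one leaf child of each. Embed the rest of $F$ by Lemma \ref{cover}(b), so that $W_r$ is covered by marked vertices. Postpone the $|W_r|$ removed leaves whose parents lie in $W_r$, and place the other removed leaves in $W_0$. Each $W_i$ with $1\le i\le j$ now has at most $2q\le|W_i|/9$ occupied vertices, and $W_{j+1},\dots,W_{r-1}$ are untouched.

Run phases $1,\dots,r-1$ on $T$ without the postponed leaves. At all times $|R|$ equals the number of unused vertices of $G$ minus $|W_r|$. So at the start of phase $i<r-1$ we have $|R|\ge|X|+\frac89|W_i|$. At the start of phase $r-1$ we have $|R|=|X|+s$ with $s=|W_{r-1}|-|W_r|$. This value of $s$ is permitted in Lemma \ref{phase}, and we use it. Afterwards only the postponed leaves remain, and the set $W'$ of free vertices of $W_{r-1}$ has size $|W_r|$.

It remains to match $W_r$ to $W'$. If this is impossible, Hall's theorem gives nonempty sets $S\subseteq W_r$ and $S'\subseteq W'$ that are not joined and satisfy $|S|+|S'|>|W_r|$. In particular, $|N(S)\cap W'|<|S|$ and $|N(S')\cap W_r|<|S'|$.

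If $|S'|>|W_r|/2$, then $|S'|>|W_{r-1}|/6$, and (R2) for $W_{r-1}$ gives $|S|\le\g|W_{r-1}|/K_{r-1}$. As the state of $W_{r-1}$ is good, $|N(S)\cap W'|\ge(2K_{r-1}-d-1)|S|\ge|S|$, a contradiction. Otherwise $|S|>|W_r|/2$, and (R2) for $W_r$ gives $|S'|\le\g|W_r|/K_r$. Then $S'$ violates (R1) for $W_r$. So the matching exists, and it completes the embedding.

\medskip\noindent{\em Case 2: fewer than $n/(100L)$ vertices of $F$ have no child in $F$.}
Then also fewer than $n/(100L)$ vertices have two or more children in $F$. Delete from $F$ the vertices of these two kinds and those with a child outside $F$, at most $3n/(100L)$ vertices in all. The rest splits into at most that many descending paths. It thus contains at least $n/(30L)$ disjoint descending paths with $L$ vertices, all of which have exactly one child in $T$. Put $k=\lceil|W_r|/2\rceil$. By (\ref{small}) we can select $3k$ such paths $P_1,\dots,P_{3k}$.

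We now follow Montgomery's absorber construction \cite{M1}. It uses the following fact, which is Lemma 2.8 of that paper.
\begin{quote}
For large $k$ there is a bipartite graph $H$ of maximum degree at most $40$, with classes $\{1,\dots,3k\}$ and $Y\cup Z$, where $Y,Z$ are disjoint and $|Y|=|Z|=2k$, such that for every $Z'\subseteq Z$ of size $k$ there is a perfect matching between $\{1,\dots,3k\}$ and $Y\cup Z'$.
\end{quote}
Delete a vertex of $Z$ if $|W_r|$ is odd, and identify $Z$ with $W_r$. By Lemma \ref{extend}, occupy the vertices of a path of order $2k$ in $W_0$, and identify them with $Y$.

All connections below are admissible paths of length $t$ in $W_0$, whose inner vertices we then occupy. They exist by Lemma \ref{connect}, since $A_0=V(G)$ and $K_0^t\ge n^2$. Indeed, loads will stay at most $\max\{d+2,83\}\le K_0$, and at most $n/10+2k\le0.9|W_0|$ vertices will be occupied.

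For each edge $iv$ of $H$, occupy a new neighbor $x$ of $v$ by Lemma \ref{extend}, and connect $v$ to $x$. Since $t$ is even, this gives a cycle
$$v,\,y_1,\dots,y_g,\,x',\,z_g,\dots,z_1,\,x,\qquad\mbox{where }g=t/2-1.$$
Connect $y_h$ to $z_h$ for each $h\le g$. Writing $\leadsto$ for these connections, we obtain two paths from $x$ to $x'$:
$$x,\,z_1\leadsto y_1,\,y_2\leadsto z_2,\,\dots,\,x'\qquad\mbox{and}\qquad x,\,v,\,y_1\leadsto z_1,\,z_2\leadsto y_2,\,\dots,\,x'.$$
Both contain all the new vertices, and only the second contains $v$.

For each $i$, connect in series the at most $40$ gadgets belonging to the edges at $i$. We obtain disjoint sets $B_i\subseteq W_0\setminus Y$ with $|B_i|\le40t^2$, and vertices $x_i,x_i'\in B_i$, with the following property. For every neighbor $v$ of $i$ in $H$ there is a path from $x_i$ to $x_i'$ with vertex set exactly $B_i\cup\{v\}$.

Next embed $F$ by placing its vertices in $W_0$, with one modification. Once the first vertex of $P_i$ is embedded, connect its image to $x_i$, and map the next $t-1$ vertices of $P_i$ to the inner vertices of this connection. Reserve the following $|B_i|+1$ vertices of $P_i$ for $B_i$, mapping the first to $x_i$ and the last to $x_i'$, and continue from $x_i'$. There is room for this, since $t+|B_i|+1\le L$. The inner vertices of a reserved segment have no neighbors outside it, so we may treat the segment as embedded.

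The reserved segments contain $3k$ more vertices than the sets $B_i$, while the $2k$ vertices of $Y$ are occupied but not yet assigned. Hence $|R|$ equals the total number of free vertices minus $k$. Run phases $1,\dots,r$. At the start of phase $i<r$ we have $|R|\ge|X|+|W_i|$, and at the start of phase $r$ we have $|R|=|X|+\lfloor|W_r|/2\rfloor$. So the phases embed all of $R$, and leave a set $Z'\subseteq W_r$ of exactly $k$ free vertices.

Take a perfect matching in $H$ between $\{1,\dots,3k\}$ and $Y\cup Z'$. If $i$ is matched to $v$, map the reserved segment of $P_i$ onto the path from $x_i$ to $x_i'$ through $B_i\cup\{v\}$. This is an embedding of $T$, and the theorem is proved. \qed

\section{Concluding remarks}
\begin{itemize}
\item It was suggested in \cite{AKS} that $c=O(d\log(1/\e))$ should suffice in Theorem \ref{random}. We obtain the predicted dependence on $d$, but not on $\e$. Chains alone will not close this gap. A reservoir induces a subgraph of minimum degree at least $4$, and a.s.\ every such subgraph of $G(n,c/n)$ has at least $n/c^{O(1)}$ vertices.
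\item The conjecture of \cite{AKS} on spanning trees remains open for degrees below the bound in Theorem \ref{spanning}(a), and in particular for constant degree. The factor $\log^2n$ in that bound is the size of one absorber, which dictates how small the last reservoir must be.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AjKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, The longest path in a random graph, Combinatorica 1 (1981), 1--12.
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Embedding nearly-spanning bounded degree trees, Combinatorica 27 (2007), 629--644.
\bibitem{AS} N. Alon and J. Spencer, The Probabilistic Method, 2nd ed., Wiley, 2000.
\bibitem{BCPS} J. Balogh, B. Csaba, M. Pei and W. Samotij, Large bounded degree trees in expanding graphs, Electron. J. Combin. 17 (2010), R6.
\bibitem{BGKLMO} B. Barber, S. Glock, D. K\"uhn, A. Lo, R. Montgomery and D. Osthus, Minimalist designs, Random Structures Algorithms 57 (2020), 47--63.
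\bibitem{CLZ} A. Cohen Antonir, L. Lichev and M. Zhukovskii, Universality in random graphs via optimal linking systems: trees and beyond, arXiv:2608.06358.
\bibitem{DKN} N. Dragani\'c, M. Krivelevich and R. Nenadov, Rolling backwards can move you forward: on embedding problems in sparse expanders, Trans. Amer. Math. Soc. 375 (2022).
\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.
\bibitem{FFP} P. Feldman, J. Friedman and N. Pippenger, Wide-sense nonblocking networks, SIAM J. Discrete Math. 1 (1988), 158--173.
\bibitem{FHMV} A. Ferber, J. Han, D. Mao and R. Vershynin, Hamiltonicity of sparse pseudorandom graphs, Combin. Probab. Comput. 34 (2025).
\bibitem{FP} J. Friedman and N. Pippenger, Expanding graphs contain all small trees, Combinatorica 7 (1987), 71--76.
\bibitem{F} A. Frieze, On large matchings and cycles in sparse random graphs, Discrete Math. 59 (1986), 243--256.
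\bibitem{GKRS} S. Gerke, Y. Kohayakawa, V. R\"odl and A. Steger, Small subsets inherit sparse $\e$-regularity, J. Combin. Theory Ser. B 97 (2007), 34--56.
\bibitem{HY} J. Han and D. Yang, Spanning trees in sparse expanders, arXiv:2211.04758.
\bibitem{H} P. Haxell, Tree embeddings, J. Graph Theory 36 (2001), 121--130.
\bibitem{HMMP} J. Hyde, N. Morrison, A. M\"uyesser and M. Pavez-Sign\'e, Spanning trees in pseudorandom graphs via sorting networks, Proc. Amer. Math. Soc. 153 (2025).
\bibitem{KW} D. Kleitman and K. Winston, On the number of graphs without 4-cycles, Discrete Math. 41 (1982), 167--172.
\bibitem{K} M. Krivelevich, Embedding spanning trees in random graphs, SIAM J. Discrete Math. 24 (2010), 1495--1500.
\bibitem{M1} R. Montgomery, Embedding bounded degree spanning trees in random graphs, arXiv:1405.6559.
\bibitem{M2} R. Montgomery, Spanning trees in random graphs, Adv. Math. 356 (2019), 106793.
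\bibitem{P} M. Pavez-Sign\'e, Spanning trees in the square of pseudorandom graphs, arXiv:2307.00322.
\bibitem{W} Y. Wang, On the number of distinct spanning trees in pseudorandom graphs, arXiv:2605.12742.
\end{thebibliography}

\end{document}
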